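\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{novikov}{Novikov's Theorem}
\newtheorem*{holder}{H\"older's Theorem}
\newtheorem*{question}{Question}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\begin{document}

\title{Graph manifolds with no $\R$-covered foliations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brittenham's theorem that certain graph manifolds carry taut foliations but no $\R$-covered ones. The obstruction is read directly from the action of the fundamental group on the space of leaves, and no theory of essential laminations is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a codimension-one foliation of a closed 3-manifold $M$, and let $L$ be the space of leaves of its lift to the universal cover. Deck transformations give an action of $\pi_1(M)$ on $L$. The foliation is \emph{$\R$-covered} if $L$ is homeomorphic to the real line, and \emph{taut} if each of its leaves meets a closed transversal. Our foliations need only be $C^0$. We do not assume that they are transversely orientable or free of Reeb components.

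Brittenham \cite[Theorem 5 and Corollary 6]{Br1} showed that a manifold can have a taut foliation without having any $\R$-covered one. His examples, which go back to \cite{BNR}, consist of two copies of (once-punctured torus)$\times S^1$ with their boundaries identified. His proof, the only one we know of, makes a given foliation transverse to the gluing torus using \cite{BR}, and finds a horizontal or vertical sublamination in each piece using \cite{Br2}. It then controls the horizontal ones by \cite{EHN}, and excludes the vertical ones by studying their complementary regions.

In this note we reprove the theorem, for all of Brittenham's gluing maps and a few more, without moving or cutting the foliation. The key observation is that the circle fiber of each piece must act on $L$ without fixed points. This takes the place of all of the work with laminations. An elementary estimate for one commutator then produces two elements that move a point of $L$ both in the same direction and in opposite directions. The proof quotes two classical results, one of Novikov and one of H\"older, and occupies \S1 and \S2.

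The ingredients have a history. The discreteness of the lifts of a compact leaf is used in \cite[Lemma 1]{Br1}, and the remark that a leaf invariant under $\Z^2$ covers a torus or Klein bottle is used in \cite[\S4]{FP}. Barbot \cite{Ba} studies the Seifert pieces of $\R$-covered Anosov flows through their actions on the space of leaves, and H\"older's theorem is a standard tool in that subject (see \cite[\S2.2]{BM}). The commutator estimate is a case of the Milnor--Wood inequality \cite{Mi}, \cite{Wo}, \cite{EHN}. Boyer and Clay \cite{BC} systematically compare the boundary slopes of actions on the line in which the fibers have no fixed points. What we add is a direct route from an arbitrary $\R$-covered foliation to such an action.

\section{$\R$-covered implies that fibers act freely}

We begin with the two quoted results.

\begin{novikov}[\cite{No}; \cite{So} for $C^0$ foliations]
If a transversely orientable foliation of a closed orientable $3$-manifold has no Reeb component, in particular if it has no torus leaf, then all of its leaves are $\pi_1$-injective.
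\end{novikov}

\begin{holder}[\cite{Ho}; see \cite{Gh}]
A group that acts freely on $\R$ by homeomorphisms is abelian.
\end{holder}

Write $F_2$ for the free group of rank two. The first lemma is the only step of the obstruction that involves the foliation.

\begin{lemma}\label{noZ2}
Let $\F$ be an $\R$-covered foliation of a closed $3$-manifold $M$, and suppose that $G=\pi_1(M)$ contains $F_2$. Then no subgroup of $G$ isomorphic to $\Z^2$ fixes a point of $L$.
\end{lemma}

\begin{proof}
Passing to a finite cover changes neither $L$ nor the statement. So we may assume that $M$ is orientable, that $\F$ is transversely orientable, and that $G$ preserves the order of $L$. The lifts of a leaf $\lambda$ form one $G$-orbit in $L$, and the stabilizer of a lift is the image of $\pi_1(\lambda)$ in $G$.

Suppose that some leaf is a torus. Its orbit $O\subset L$ is countable, and is closed because the leaf is compact. By Baire's theorem $O$ has an isolated point, so by transitivity all of its points are isolated. Hence $O$ is ordered like a set of consecutive integers, and $G$ acts on it by shifts. The commutator subgroup $[G,G]$ therefore fixes $O$ pointwise. It then lies in the image of the torus group, and so is abelian. This is impossible, since it contains $[F_2,F_2]$.

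Thus no leaf is a torus. By Novikov's Theorem, the stabilizer of each point of $L$ is the fundamental group of an orientable surface other than the torus. Such a group is free or is the group of a closed hyperbolic surface, and contains no $\Z^2$.
\end{proof}

\begin{lemma}\label{free}
Suppose that $F_2\times\langle h\rangle\cong F_2\times\Z$ acts on $\R$, and that no subgroup isomorphic to $\Z^2$ fixes a point. Then $h$ has no fixed point.
\end{lemma}

\begin{proof}
By H\"older's Theorem, some $g\neq1$ in $F_2$ fixes a point $s$. Replacing $g$ by $g^2$, we may assume that $g$ is increasing. Suppose that $h$ fixes a point $t$. Then $h$ fixes every $g^n(t)$. After inverting $g$ if necessary, the sequence $g^n(t)$, $n\geq0$, is monotone and stays between $t$ and $s$. Its limit is fixed by $\langle g,h\rangle\cong\Z^2$, a contradiction.
\end{proof}

A homeomorphism of the line with no fixed point becomes $t\mapsto t+1$ in a suitable coordinate. In that coordinate we have the Milnor--Wood estimate, whose proof we include.

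\begin{lemma}\label{MW}
Let $x$ and $y$ be homeomorphisms of $\R$ that commute with $t\mapsto t+1$, and let $\delta=xyx^{-1}y^{-1}$. Then
\begin{enumerate}
\item[(a)] $\delta$ moves some point by less than $1$;
\item[(b)] for each $q\in\Z$, $\delta^q$ moves every point by less than $|q|+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $x$ and $y$ are increasing. If (a) fails, then by continuity either $\delta(t)\geq t+1$ for all $t$, or $\delta(t)\leq t-1$ for all $t$. Exchanging $x$ and $y$ inverts $\delta$, so assume the former. Put $z=yxy^{-1}$. Then $x(t)=\delta z(t)\geq z(t)+1$ for all $t$, and by induction $x^n(0)\geq z^n(0)+n$ for $n\geq 1$. On the other hand, by periodicity there is an integer $K$ such that $y^{\pm1}$ moves no point by more than $K$. So
\[
z^n(0)=yx^ny^{-1}(0)\geq x^n(-K)-K=x^n(0)-2K .
\]
Hence $n\leq 2K$ for every $n$, which is absurd.

For (b), let $s$ be a point as in (a). Since $\delta$ is increasing and commutes with the unit translation, induction shows that $\delta^q$ moves each point of $s+\Z$ by at most $|q|$. Any $t$ lies in $[s',s'+1)$ for some $s'\in s+\Z$, and then $\delta^q(t)$ lies in $[s'-|q|,\,s'+1+|q|)$.
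\end{proof}

\section{Gluings with taut foliations and no $\R$-covered ones}

Let $F$ be a torus with an open disk removed, and let $M_1$ and $M_2$ be copies of $F\times S^1$. Write
\[
\pi_1(M_i)=\langle x_i,y_i\rangle\times\langle h_i\rangle\cong F_2\times\Z,
\qquad \delta_i=x_iy_ix_i^{-1}y_i^{-1},
\]
where $h_i$ is the class of the circle fiber and $\delta_i$ is the class of $\partial F$. Given $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in GL_2(\Z)$, form $M_A$ by identifying $\partial M_1$ and $\partial M_2$ to a single torus $T$, using the linear map for which
\[
h_1=h_2^{\,a}\delta_2^{\,c},\qquad \delta_1=h_2^{\,b}\delta_2^{\,d}.
\]
The group $\pi_1(M_A)$ is the amalgam of the $\pi_1(M_i)$ over $\pi_1(T)$, so it contains both. As in \cite{Br1}, the class $h_i^p\delta_i^q$ has slope $p/q$, and $A$ acts on slopes by $A(s)=(as+b)/(cs+d)$. Our hypothesis is that $A([-1,1])$ is disjoint from $[-1,1]$, that is,
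\begin{equation}\tag{$*$}
|as+b|>|cs+d|\qquad\text{for all } s\in[-1,1].
\end{equation}

This includes the gluing maps chosen in \cite{Br1}, which have
\[
ad-bc=1,\qquad |a|>|c|,\qquad |d|>|c|,\qquad \frac{a+b}{c+d}<-1 .
\]
Indeed, such an $A$ is finite and increasing on $[-1,1]$, so $A(s)\leq A(1)<-1$ there. One example is $\left(\begin{smallmatrix}-2&-5\\1&2\end{smallmatrix}\right)$. Brittenham also describes his condition by asking that the graph of $A$ and its asymptotes all avoid the square $[-1,1]^2$. Condition $(*)$ asks this of the graph alone.

Assume $(*)$, and suppose that $M_A$ has an $\R$-covered foliation. By Lemmas \ref{noZ2} and \ref{free}, neither $h_1$ nor $h_2$ fixes a point of $L$. We look at the two elements
\[
\delta_1h_1=h_2^{\,b+a}\delta_2^{\,d+c}
\qquad\text{and}\qquad
\delta_1h_1^{-1}=h_2^{\,b-a}\delta_2^{\,d-c}
\]
from each side of $T$ in turn.

First give $L$ a coordinate in which $h_2(t)=t+1$. By $(*)$, the function $as+b$ has no zero in $[-1,1]$, so $b+a$ and $b-a$ have the same sign. Also by $(*)$, the integers in the exponents satisfy $|b\pm a|\geq|d\pm c|+1$. By Lemma \ref{MW}(b), the power of $h_2$ in each element moves every point farther than the power of $\delta_2$ can. So the two elements move every point of $L$ in the \emph{same} direction.

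Now give $L$ a coordinate in which $h_1(t)=t+1$. By Lemma \ref{MW}(a) there is a point $t$ with
\[
\delta_1h_1^{-1}(t)=\delta_1(t)-1<t<\delta_1(t)+1=\delta_1h_1(t).
\]
So the two elements move $t$ in \emph{opposite} directions. This contradiction proves:

\begin{theorem}\label{main}
If $A$ satisfies $(*)$, then no foliation of $M_A$ is $\R$-covered. \qed
\end{theorem}

It remains to find a taut foliation. We use the familiar device of spinning a fibration around a torus, once in each piece. This works for every $A$. Choose a linear 1-form $\beta$ on $T$ that is nonzero on both $h_1$ and $h_2$. It suffices to give each piece a taut foliation defined near $T$ by $\beta$. On a given piece write $\beta=p\,d\theta+q\,d\varphi$, where $\theta,\varphi\in\R/\Z$ are coordinates on the fiber and on $\partial F$. Reversing $\theta$ if necessary, we have $p>0$.

View $F$ as $(\R/\Z)^2$ minus a small disk about $(\frac12,\frac12)$, with first coordinate $u$. Cutting $F$ along the circle $C=\{u=0\}$ gives a compact pair of pants, over which $d\varphi$ extends from a collar of $\partial F$ to a closed 1-form $\eta$. Let $f\colon\R/\Z\to[0,1]$ be smooth, equal to $1$ on $[\frac14,\frac34]$, and zero only at $0$, where it vanishes to infinite order. Then
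\[
\omega=f(u)\,(p\,d\theta+q\,\eta)+(1-f(u))\,du
\]
is a smooth 1-form on $F\times S^1$ that equals $\beta$ near $T$. Along $C\times S^1$ it equals $du$. Elsewhere it is positive on the circle fibers, and $\omega/f(u)$ is closed. So $\omega$ is nonsingular and integrable, the torus $C\times S^1$ is a leaf, and every other leaf has a circle fiber as a closed transversal.

Finally, consider the loop $u\mapsto((u,0),Nu)$ in $F\times S^1$, which meets $C\times S^1$. The value of $\omega$ on its tangent vector is
\[
f(u)\bigl(pN+q\,\eta(\partial_u)\bigr)+1-f(u).
\]
Since $\eta(\partial_u)$ is bounded, this is everywhere positive for a large integer $N$. The foliation is therefore taut, and we have:

\begin{corollary}\label{cor}
For every $A$ satisfying $(*)$, the graph manifold $M_A$ has a smooth taut foliation and has no $\R$-covered foliation. \qed
\end{corollary}

\section{$\R$-covered borderline gluings}

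This section plays no part in the proof above; it explains why $(*)$ uses the closed interval. The inequalities of \cite{Br1} are introduced there as a way of making $(-1,1)\cup\{\infty\}$ disjoint from its image. One might hope that this disjointness alone would suffice. In fact the conclusion of Theorem \ref{main} is false for every matrix that it would add.

Suppose that $A((-1,1))$ misses $(-1,1)$, but that $(*)$ fails. Then $A$ sends an endpoint of $[-1,1]$ to an endpoint. Reversing some of the curves $h_i,\delta_i$ does not change the manifold, so we may assume that $A(1)=-1$. The disjointness then forces $\det A=1$. Up to an overall sign, it follows that $A=A_0D^n$ for some $n\in\Z$, where $A_0=\left(\begin{smallmatrix}1&-2\\0&1\end{smallmatrix}\right)$ and $D$ is the Dehn twist of $\partial M_1$ along the slope $1$. These manifolds arise from the cut-and-twist construction of Handel and Thurston \cite{HT}, and can be foliated as follows.

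The manifold $M_{A_0}$ is the unit tangent bundle of a hyperbolic surface of genus two, with $T$ lying over a separating closed geodesic $\gamma$. The weak stable foliation of the geodesic flow is transverse to the fibers. On $T$ it has two closed leaves, made up of the vectors tangent to $\gamma$, and all other leaves spiral from one of these to the other. Since $\chi(F)=-1$, with suitable orientations the closed leaves have slope $1$ in $M_1$ and slope $-1$ in $M_2$.

Let $\phi_r$ be the flow along the leaves of $T$ that covers a rotation of $\gamma$ of period $1$. On one of the two annuli between the closed leaves, take a continuous function $r$ that increases along the spiralling orbits, from $0$ on one boundary circle to $1$ on the other. The map $w\mapsto\phi_{r(w)}(w)$, extended by the identity, is a Dehn twist along the slope $1$ that preserves each leaf of $T$. Regluing by its powers gives each $M_{A_0D^n}$ a $C^0$ foliation transverse to the fibers of both pieces. Such a foliation is $\R$-covered, by \cite[Proposition 7]{Br1}. Together with Theorem \ref{main}, this gives:

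\begin{proposition}
Suppose that $A((-1,1))$ is disjoint from $(-1,1)$. Then $M_A$ has no $\R$-covered foliation if and only if $(*)$ holds. \qed
\end{proposition}

For instance, $\left(\begin{smallmatrix}2&-3\\-1&2\end{smallmatrix}\right)$ moves $(-1,1)\cup\{\infty\}$ off itself, yet gives a manifold with an $\R$-covered foliation. It has $(a+b)/(c+d)=-1$, so Brittenham's strict inequality correctly excludes it.

\section{Concluding remarks}

Lemmas \ref{noZ2} and \ref{free} use nothing about $M_A$ except a subgroup $F_2\times\Z$. They show that for any $\R$-covered foliation of any closed 3-manifold, the center of such a subgroup acts freely on the space of leaves. This applies, for example, to the fiber of any Seifert piece with hyperbolic base orbifold, whatever the other pieces may be.

The argument does depend on commuting elements, and so says nothing about hyperbolic manifolds. The following question, raised in \cite{BNR} and \cite{Br1} and restated recently in \cite{Zh}, is untouched by it.

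\begin{question}
Must a closed hyperbolic $3$-manifold with a taut foliation also have an $\R$-covered one?
\end{question}

\begin{thebibliography}{BNR}

\bibitem[Ba]{Ba} T. Barbot, \emph{Flots d'Anosov sur les vari\'et\'es graph\'ees au sens de Waldhausen}, Ann. Inst. Fourier \textbf{46} (1996), 1451--1517.

\bibitem[BM]{BM} T. Barthelm\'e and K. Mann, \emph{Pseudo-Anosov flows: a plane approach}, arXiv:2509.15375.

\bibitem[BC]{BC} S. Boyer and A. Clay, \emph{Foliations, orders, representations, L-spaces and graph manifolds}, Adv. Math. \textbf{310} (2017), 159--234.

\bibitem[Br1]{Br1} M. Brittenham, \emph{Tautly foliated 3-manifolds with no $\R$-covered foliations}, in Foliations: Geometry and Dynamics (Warsaw, 2000), World Scientific, 2002; arXiv:math/0011130.

\bibitem[Br2]{Br2} M. Brittenham, \emph{Essential laminations in Seifert-fibered spaces: boundary behavior}, Topology Appl. \textbf{95} (1999), 47--62.

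\bibitem[BNR]{BNR} M. Brittenham, R. Naimi and R. Roberts, \emph{Graph manifolds and taut foliations}, J. Differential Geom. \textbf{45} (1997), 446--470.

\bibitem[BR]{BR} M. Brittenham and R. Roberts, \emph{When incompressible tori meet essential laminations}, Pacific J. Math. \textbf{190} (1999), 21--40.

\bibitem[EHN]{EHN} D. Eisenbud, U. Hirsch and W. Neumann, \emph{Transverse foliations of Seifert bundles and self homeomorphism of the circle}, Comment. Math. Helv. \textbf{56} (1981), 638--660.

\bibitem[FP]{FP} S. Fenley and R. Potrie, \emph{Minimality of the action on the universal circle of uniform foliations}, arXiv:2001.05522.

\bibitem[Gh]{Gh} \'E. Ghys, \emph{Groups acting on the circle}, Enseign. Math. \textbf{47} (2001), 329--407.

\bibitem[HT]{HT} M. Handel and W. Thurston, \emph{Anosov flows on new three manifolds}, Invent. Math. \textbf{59} (1980), 95--103.

\bibitem[Ho]{Ho} O. H\"older, \emph{Die Axiome der Quantit\"at und die Lehre vom Mass}, Ber. Verh. S\"achs. Ges. Wiss. Leipzig, Math.-Phys. Kl. \textbf{53} (1901), 1--64.

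\bibitem[Mi]{Mi} J. Milnor, \emph{On the existence of a connection with curvature zero}, Comment. Math. Helv. \textbf{32} (1958), 215--223.

\bibitem[No]{No} S. P. Novikov, \emph{Topology of foliations}, Trans. Moscow Math. Soc. \textbf{14} (1965), 268--304.

\bibitem[So]{So} V. V. Solodov, \emph{Components of topological foliations}, Math. USSR-Sb. \textbf{47} (1984), 329--343.

\bibitem[Wo]{Wo} J. Wood, \emph{Bundles with totally disconnected structure group}, Comment. Math. Helv. \textbf{46} (1971), 257--273.

\bibitem[Zh]{Zh} B. Zhao, \emph{Left-orderability in Dehn fillings of pseudo-Anosov mapping tori}, arXiv:2604.04629.

\end{thebibliography}

\end{document}
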